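\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\F{\mathbb F}
\def\HH{\mathbb H}
\def\Hom{{\rm Hom}}
\def\Tors{{\rm Tors}}
\def\GL{{\rm GL}}
\def\lk{{\rm lk}}
\def\tr{{\rm tr}}
\def\ind{{\rm ind}}
\def\Fix{{\rm Fix}}
\def\Lef{{\rm Lef}}
\def\ab{{\rm ab}}

\begin{document}

\title[Finite type invariants of special hyperbolic three--manifolds]
{Finite type invariants and the classification\\ of special hyperbolic three--manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{3-manifold, surgery equivalence relation, finite type invariant, special cube complex, pro-$p$ completion}

\begin{abstract}
We prove that the Goussarov--Habiro finite type invariants determine a special closed hyperbolic $3$--manifold, among special manifolds, up to finitely many commensurable possibilities of equal volume. They determine it up to diffeomorphism if it covers no smaller orbifold with the same first Betti number. Every closed hyperbolic $3$--manifold has a finite cover of this kind.
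\end{abstract}

\maketitle

\section{Introduction}

The finite type invariants of Goussarov and Habiro \cite{Goussarov,Habiro} come with a sequence of surgery relations among oriented $3$--manifolds. Two manifolds are \emph{$Y_k$--equivalent} if one is obtained from the other by removing a handlebody and gluing it back by an element of the $k$--th term of the lower central series of the Torelli group of its boundary. Such manifolds have the same finite type invariants of degree less than $k$.

For closed manifolds, Matveev described the relation $Y_1$ by means of the homology and the linking pairing \cite{Matveev}. Massuyeau described $Y_2$ by adding the spin structures, the cohomology rings and the Rochlin function \cite{Mas03}. Behind these results lies the question of whether all the relations $Y_k$ together determine the manifold. A positive answer has been conjectured: see \cite{MasSurvey,BD26}.

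\emph{We give a positive answer within a class that contains a finite cover of every closed hyperbolic $3$--manifold.} We first define this class and the classical invariants which enter the proof.

Following Haglund and Wise \cite{HW}, we call a group \emph{special} if it is the fundamental group of a compact nonpositively curved cube complex admitting a local isometry to the Salvetti complex of a right-angled Artin group. A closed $3$--manifold is \emph{special} if its fundamental group is. Given a prime $p$, it is \emph{$p$--special} if it has a special regular cover whose degree is a power of $p$. By Agol's theorem \cite{Agol13}, every closed hyperbolic $3$--manifold has a special finite cover, and all further finite covers are special too. The manifolds defined by colourings of compact right-angled polyhedra are $2$--special, and some of them are rational homology spheres \cite{FKR}.

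Let $M$ be a closed connected oriented $3$--manifold, let $\Gamma=\pi_1(M)$, and let $G$ be the pro-$p$ completion of $\Gamma$. We write $\Z_p$ for the $p$--adic integers. The orientation defines a \emph{fundamental class}
$$[M]\in H_3(G;\Z_p)=\varprojlim_N H_3(G/N;\Z),$$
where $N$ runs over the open normal subgroups. An open subgroup $U\leq G$ defines a finite cover $M_U$ of $M$, whose fundamental group $\Gamma_U$ has pro-$p$ completion $U$. We set
$$H_U=H_1(M_U;\Z)/\Tors,\qquad L_U=U^{\ab}/\Tors=H_U\otimes\Z_p .$$
The \emph{Alexander polynomial} of $M_U$ is an element $\Delta_U\in\Z[H_U]\subset\Z[L_U]$. The same objects for another manifold $M'$ carry a prime. We say that $M$ and $M'$ have \emph{isomorphic $p$--triplets} (pro-$p$ completion, fundamental class, Alexander polynomials) if there is an isomorphism $\Phi:G\to G'$ with the following properties.
\begin{itemize}
\item[(a)] We have $\Phi_*[M]=[M']$.
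\item[(b)] For any open $U\leq G$ with $b_1(M_U)\geq2$, we have $\Phi_*\Delta_U=\pm h\,\Delta'_{\Phi(U)}$ for some $h\in L'_{\Phi(U)}$.
\end{itemize}

\begin{theorem}\label{th:main}
Let $p$ be a prime, and let $M$ and $M'$ be closed connected oriented $p$--special $3$--manifolds, with $M$ hyperbolic. Each of the following conditions implies the next one.
\begin{itemize}
\item[\rm(i)] $M$ and $M'$ are $Y_k$--equivalent for all $k\geq1$.
\item[\rm(ii)] $M$ and $M'$ are $Y_1$--equivalent, and no finite type invariant with values in $\F_p$ distinguishes them.
\item[\rm(iii)] $M$ and $M'$ have isomorphic $p$--triplets.
\item[\rm(iv)] There are an oriented hyperbolic orbifold $O$, with $b_1(O)=b_1(M)$, and orientation-preserving coverings $M\to O\leftarrow M'$ of the same degree.
\end{itemize}
In particular, under {\rm(i)}, {\rm(ii)} or {\rm(iii)}, the manifold $M'$ is hyperbolic, is commensurable with $M$, has the same volume, and belongs to a finite list depending only on $M$ and $p$.
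\end{theorem}

Call a closed hyperbolic manifold \emph{primitive} if any covering from it onto a hyperbolic orbifold with the same first Betti number has degree one.

\begin{theorem}\label{th:primitive}
If $M$ is primitive in Theorem \ref{th:main}, then each of the conditions {\rm(i)--(iv)} holds if, and only if, there is an orientation-preserving diffeomorphism $M\to M'$. Moreover, every closed oriented hyperbolic $3$--manifold has a finite cover which is special and primitive.
\end{theorem}

The manifold $M'$ is always assumed to be $p$--special, and the theorems say nothing about integral homology spheres. We do not know whether {\rm(i)} or {\rm(ii)} forces a diffeomorphism when $M$ is not primitive.

\medskip
Earlier completeness results concern explicit families. For instance, the LMO invariant separates Seifert fibered homology spheres \cite{BL}. The small covers of compact right-angled polyhedra are separated by their cohomology rings modulo $2$ \cite{BEMPP}, hence by the $Y_2$--equivalence. As for the implication (ii)$\Rightarrow$(iii), it holds for all closed manifolds. It extends to $p$--covers some properties of the nilpotent quotients and of the abelian torsion which were found by Cochran, Gerges and Orr \cite{CGO} and by Massuyeau \cite{Mas10}.

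The implication (iii)$\Rightarrow$(iv) should be compared with profinite rigidity. After work of Boileau and Friedl \cite{BF} and of Wilton and Zalesskii \cite{WZ}, Liu proved that the profinite completion determines a hyperbolic $3$--manifold up to finite ambiguity \cite{Liu}. The ambiguity has been removed by Xu \cite{Xu}; see also Hou \cite{Hou}. These theorems start from all the finite quotients, so they do not apply here, and the separability theorems available for the profinite topology fail for the pro-$p$ topology. We do borrow from that subject. Recovering the Thurston norm from Alexander polynomials is done in \cite{BF,Liu}, and matching closed orbits by twisted Lefschetz numbers is Liu's idea. Profinite trees and cube complexes are used in \cite{WZ,Hou}.

Our argument replaces separability by an estimate. In the finite covers of a hyperbolic manifold, the Thurston norm is uniformly comparable with a combinatorial $\ell^1$--norm \cite{BSV,BrD}. We deduce that a cocycle of $G$ which has finite supports on $\pi_1(M)$ is cohomologous, up to a scalar, to one which has finite supports on $\pi_1(M')$. Applied to the cocycles counting the hyperplanes of a cube complex, this forces $\pi_1(M')$ into a conjugate of the \emph{discrete} right-angled Artin group which contains $\pi_1(M)$.

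\medskip
Section \ref{sec:review} collects facts on homology cylinders and special groups. Section \ref{sec:variation} studies the $p$--triplet under surgery and proves (ii)$\Rightarrow$(iii). In Section \ref{sec:comm} we construct a commensuration from an isomorphism of $p$--triplets, and in Section \ref{sec:char} we deduce the two theorems. Two algebraic lemmas are proved in the Appendix.

Throughout, the prime $p$ is fixed, and closed $3$--manifolds are connected and oriented unless otherwise stated. We write $\gamma_n\Pi$ for the lower central series of a group $\Pi$, and $\Pi_{(n)}$ for its lower $p$--central series: $\Pi_{(1)}=\Pi$ and $\Pi_{(n+1)}=\Pi_{(n)}^p[\Pi,\Pi_{(n)}]$.

\section{Review of homology cylinders and special groups}\label{sec:review}

\subsection{Finite type invariants and homology cylinders}

We refer to \cite{Habiro,Mas03} for graph claspers and $Y$--graphs. A family $\mathcal Y$ of disjoint $Y$--graphs in a manifold $M$ defines the formal sum
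$$[M,\mathcal Y]=\sum_{\mathcal Y'\subset\mathcal Y}(-1)^{|\mathcal Y'|}M_{\mathcal Y'}.$$
A map from a $Y_1$--equivalence class to an Abelian group is a \emph{finite type invariant} of degree less than $d$ if it vanishes on all such sums with $|\mathcal Y|=d$. It is then a $Y_d$--invariant. This gives (i)$\Rightarrow$(ii).

Let $\Sigma$ be a compact connected oriented surface with one boundary component. The \emph{homology cylinders} over $\Sigma$ are the cobordisms which are $Y_1$--equivalent to $\Sigma\times[0,1]$. Let $\mathcal G_k$ be their monoid modulo $Y_k$. We need two results of Goussarov and Habiro; see \cite[Section 3.2]{Mas07}.
\begin{itemize}
\item[(C1)] $\mathcal G_k$ is a finitely generated nilpotent group.
\item[(C2)] If $C$ is a homology cylinder and $|\mathcal Y|=d$, then $[C,\mathcal Y]$ is a linear combination of products of differences $(C_1-C_1')\cdots(C_l-C_l')$, where $C_i$ is $Y_{k_i}$--equivalent to $C_i'$ and $\sum k_i=d$. So its image in $\Z[\mathcal G_k]$ lies in the $\lfloor d/k\rfloor$--th power of the augmentation ideal.
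\end{itemize}

Suppose that $W\subset M$ is a handlebody and that $\Sigma$ is $\partial W$ minus a disk. We denote by $M_C$ the result of replacing a collar $\Sigma\times[0,1]$, outside $W$, by the homology cylinder $C$. The $Y_k$--equivalence is generated by the moves $M\leadsto M_C$ where $C$ is the mapping cylinder of an element of $\gamma_k\mathcal I(\Sigma)$, with $\mathcal I(\Sigma)$ the Torelli group \cite{Habiro,Mas07}.

\subsection{Special groups}

Let $X$ be a cube complex as in the definition of a special group, and let $\Gamma=\pi_1(X)$. Let $A$ be the right-angled Artin group generated by the set $V$ of hyperplanes of $X$, two generators commuting when the hyperplanes cross. Co-orienting the hyperplanes gives a local isometry from $X$ to the Salvetti complex of $A$. Hence we get an embedding $\theta:\Gamma\to A$, and the universal cover $\widetilde X$ is convex in that of the Salvetti complex \cite{HW}. Finite covers and locally convex subcomplexes of $X$ have the same properties. We use the following facts.
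\begin{itemize}
\item[(S1)] There are a finite index subgroup $A_1\leq A$ containing $\theta(\Gamma)$ and a homomorphism $r:A_1\to\Gamma$ such that $r\theta$ is the identity \cite{HW}.
\item[(S2)] Two elements of $A$ which are conjugate in the pro-$p$ completion $\widehat A$ are conjugate in $A$ \cite[Theorem 6.15]{Toinet}. In particular, $A\subset\widehat A$.
\item[(S3)] $A$ is residually torsion-free nilpotent \cite{DK}. So $b_1(\Gamma)\geq2$ if $\Gamma$ is not Abelian.
\item[(S4)] $A$ embeds in some $\GL_n(\Z)$ \cite{HsW}. Composing with an injective endomorphism $v\mapsto v^j$ ($v\in V$), we can make the image congruent to the identity modulo $p^2$.
\item[(S5)] There are normal subgroups $\Gamma=\Gamma_0\geq\Gamma_1\geq\cdots$ of $p$--power index, with trivial intersection, such that $\Gamma_{i+1}$ contains the kernel of $\Gamma_i\to H_1(\Gamma_i;\Q)$ \cite[Proposition 1.1]{KS}.
\end{itemize}

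For $J\subset V$, let $A_J$ be the subgroup generated by $J$, and let $\widehat A_J$ be its closure in $\widehat A$. Killing the other generators is a retraction $\widehat A\to\widehat A_J$. It follows that $A\cap\widehat A_J=A_J$ and that $\widehat A_J\cap\widehat A_{J'}=\widehat A_{J\cap J'}$. We write $\lk(v)$ for the set of generators, other than $v$, that commute with $v$.

\begin{lemma}\label{lem:nonsep}
Let $D$ be a connected two-sided surface in a closed $3$--manifold $Z$, or a hyperplane in a cube complex $Z$ as above. Let $Q$ be a finite quotient of $\pi_1(Z)$. Assume that $D$ does not separate, or that the image of $\pi_1(D)$ in $Q$ is strictly smaller than the image of the fundamental group of each side. Then no component of the preimage of $D$ separates the regular cover defined by $Q$.
\end{lemma}

\begin{proof}
The graph dual to the preimage is finite and its vertices have valence at least two, so it contains a cycle. As $Q$ is transitive on the edges, every edge lies on a cycle.
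\end{proof}

\begin{lemma}\label{lem:hyperplanes}
Let $\Gamma$ be special. Any small enough normal subgroup of $p$--power index in $\Gamma$ is the fundamental group of a cube complex as above in which no hyperplane separates.
\end{lemma}

\begin{proof}
Choose $X$ with the least number of cells, and suppose that the hyperplane $v$ separates. Removing the open cubes that meet $v$ leaves two locally convex subcomplexes $X_1$ and $X_2$. By minimality and van Kampen's theorem, $\pi_1(v)$ is a proper subgroup of each $\pi_1(X_i)$. By convexity, $\pi_1(v)=\theta^{-1}(A_{\lk(v)})$ for a suitable base point, so this subgroup is closed in the pro-$p$ topology. Hence Lemma \ref{lem:nonsep} applies to all the hyperplanes, for any large enough finite $p$--quotient.
\end{proof}

\subsection{The trees of a pro-$p$ right-angled Artin group}\label{subsec:trees}

For a profinite set $Y=\varprojlim Y_j$, we regard $\Z_p[[Y]]=\varprojlim\Z_p[Y_j]$ as the module of $\Z_p$--valued measures on $Y$. A measure is called \emph{finite} if its support is finite, that is, if it lies in $\Z_p[Y]$.

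Let $I\subset V$ consist of one generator, or of two generators which do not commute. Let $T_I$ be the graph with vertex set $\widehat A/\widehat A_{V\setminus I}$ and edge set
$$E_I=\bigsqcup_{v\in I}E_v,\qquad E_v=\widehat A/\widehat A_{\lk(v)}.$$
Here, writing $o$ and $e_v$ for the trivial cosets, the edge $ge_v$ goes from $go$ to $gvo$. We abbreviate $T_{\{v\}}$ to $T_v$. The group $\widehat A$ is the pro-$p$ HNN extension of $\widehat A_{V\setminus I}$ with stable letters $I$, and $T_I$ is its standard pro-$p$ tree \cite[Chapter 6]{Ribes}. This means that the sequence
\begin{equation}\label{eq:tree}
0\longrightarrow\Z_p[[E_I]]\overset{\partial}{\longrightarrow}\Z_p[[\widehat A/\widehat A_{V\setminus I}]]\longrightarrow\Z_p\longrightarrow0
\end{equation}
is exact.

By a \emph{component} of $T_I$ we always mean a connected component of the underlying abstract graph. By (\ref{eq:tree}), each component is a tree, and two vertices $y,z$ lie in the same component if and only if $\partial^{-1}(y-z)$ is finite. For $v\in I$, collapsing the edges outside $E_v$ defines an equivariant map $T_I\to T_v$, which sends components into components.

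Let $\beta_v:\widehat A\to\Z_p[[E_v]]$ be the continuous cocycle such that $\partial\beta_v(g)=go-o$ in $T_v$. It sends $v$ to $e_v$ and the other generators to $0$. Therefore $\beta_v(A)\subset\Z[E_v]$, and $\beta_I=\sum_{v\in I}\beta_v$ satisfies $\partial\beta_I(g)=go-o$ in $T_I$. The total mass of $\beta_v(g)$ is the exponent sum $\epsilon_v(g)\in\Z_p$ of $v$ in $g$. The homomorphism $\epsilon_v$ induces a ``height'' function $go\mapsto\epsilon_v(g)$ on the vertices of $T_v$.

\section{Some invariants and surgery along graph claspers of high degree}\label{sec:variation}

In this section, $M$ and $M'$ are arbitrary closed $3$--manifolds. We truncate the $p$--triplet and show that the truncations are determined by finite type invariants.

\subsection{Truncation of the triplet}

Recall from \cite[Chapters I, II and X]{Turaev} the maximal abelian torsion $\tau(Z)$ of a closed $3$--manifold $Z$. It lies in the ring of fractions of $\Z[H_1(Z)]$, which is a finite product of fields, and it is defined up to $\pm H_1(Z)$. Its component in each field is the Reidemeister torsion with these coefficients, or $0$ if the twisted complex is not acyclic. If $\mathfrak I$ is the augmentation ideal, then
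\begin{equation}\label{eq:integral}
\tau(Z)\,\mathfrak I^3\subset\Z[H_1(Z)].
\end{equation}
If $b_1(Z)\geq2$, then $\tau(Z)$ is in $\Z[H_1(Z)]$ and projects to the Alexander polynomial.

Fix $n\geq1$ and let $Q=\Gamma/\Gamma_{(n)}$. This is a finite $p$--group, whose order is bounded in terms of $n$ and $\dim H_1(M;\F_p)$. A subgroup $K\leq Q$ defines a cover $M_K$. Let $\rho_K$ be the representation of $\Gamma$ over $\Z[H_1(M_K)]$ induced from the tautological character of $\pi_1(M_K)$, and set
$$\delta_K(x)=\det(\rho_K(x)-1)\in\mathfrak I\qquad(x\in\Gamma).$$
We define $\tau_n(K,x)$ to be the image of $\tau(M_K)\delta_K(x)^4$ in $R_K=(\Z/p^n)[K^{\ab}]$, taken up to $\pm K^{\ab}$. It depends only on the image of $x$ in $Q$. Indeed, if $x$ and $y$ have the same image, then $\delta_K(x)-\delta_K(y)$ vanishes in $R_K$, while $\delta_K(x)^4-\delta_K(y)^4$ is the product of this difference by an element of $\mathfrak I^3$; so (\ref{eq:integral}) applies.

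Let $\mathcal S_n(M)$ denote the group $Q$, equipped with the class $[M]\in H_3(Q;\Z)$ and with the function $\tau_n$.

The function $\tau_n$ can be computed by Fox calculus. Let $\kappa\subset M$ be a knot freely homotopic to $x$. Suppose that its exterior is simple homotopy equivalent to the $2$--complex of a presentation whose first generator represents $x$. Let $\mathsf F$ be the square matrix obtained from the Fox matrix by deleting the first column. Then, up to $\pm H_1(M_K)$,
\begin{equation}\label{eq:Fox}
\tau(M_K)\,\delta_K(x)^4=\delta_K(x)^2\,\det\rho_K(\mathsf F).
\end{equation}
To see this, fix lifts of the cells and project to one of the fields. If $\delta=\delta_K(x)$ becomes zero, both sides vanish. Otherwise, the neighborhood of $\kappa$ and its boundary are acyclic, with torsions $\delta^{-1}$ and $1$. The exterior has torsion $\delta^{-1}\det\rho_K(\mathsf F)$, and (\ref{eq:Fox}) follows by multiplicativity.

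\subsection{Insertion of a homology cylinder}

Let $C$ be a homology cylinder over $\Sigma$, let $\pi=\pi_1(\Sigma)$, and let $P=\pi/\pi_{(\ell)}$ for some $\ell\geq1$. By Stallings' theorem \cite{Stallings}, the bottom and top inclusions both induce isomorphisms $P\to\pi_1(C)/\pi_1(C)_{(\ell)}$. We say that $C$ is \emph{$\ell$--trivial} if the following conditions hold.
\begin{itemize}
\item[(T1)] These two isomorphisms coincide.
\item[(T2)] The torsion of $C$ relative to its bottom is trivial in $K_1((\Z/p^\ell)[P])/\pm P$.
\item[(T3)] The closed manifold $C\cup_\partial-(\Sigma\times[0,1])$, which maps to $K(P,1)$ by (T1), represents $0\in H_3(P;\Z)$.
\end{itemize}
The torsion in (T2) is defined because the ring is local and the pair is acyclic over $\Z$. If $C$ is built on its bottom with $1$--handles $z_j$ and $2$--handles $s_i$, it is the class of the matrix $\mathsf J=(\partial s_i/\partial z_j)$.

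\begin{lemma}\label{lem:trivial}
The mapping cylinder of any element of $\gamma_{2\ell}\mathcal I(\Sigma)$ is $\ell$--trivial. Moreover, there is a power $q$ of $p$, depending only on $\Sigma$ and $\ell$, such that $C^q$ is $\ell$--trivial for every $C$.
\end{lemma}

\begin{proof}
An element of $\gamma_{2\ell}\mathcal I(\Sigma)$ acts trivially on $\pi/\gamma_{2\ell}\pi$. This gives (T1), and (T2) holds for any mapping cylinder. The class in (T3) comes from $H_3(\pi/\gamma_{2\ell}\pi)$, and the map from this group to $H_3(\pi/\gamma_\ell\pi)$ is zero by Igusa and Orr \cite{IO}.

For a general $C$, the two isomorphisms differ by an automorphism of $P$ which is trivial on $H_1(P;\F_p)$. Such automorphisms form a finite $p$--group. On the monoid of cylinders satisfying (T1), the classes in (T2) and (T3) define homomorphisms. The second takes its values in the finite $p$--group $H_3(P;\Z)$. Since the augmentation of $\mathsf J$ has determinant $\pm1$, the first takes its values in the image of the finite $p$--group $1+\mathfrak m$, where $\mathfrak m$ is the maximal ideal. We take for $q$ the product of the orders of these three groups.
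\end{proof}

\begin{lemma}\label{lem:insertion}
There is an $\ell$, depending only on $n$ and $\dim H_1(M;\F_p)$, such that $\mathcal S_n(M_C)\cong\mathcal S_n(M)$ for any handlebody $W\subset M$ and any $\ell$--trivial cylinder $C$.
\end{lemma}

\begin{proof}
Choose $\ell\geq n$ such that the $\ell$--th term of the lower $p$--central series of the finite $p$--group $(\Z/p^n)[Q]\rtimes Q$ is trivial. Let $E$ be the exterior of $W$, and let $r_1,\dots,r_g\in\pi$ be a system of meridians of $W$. Up to a $3$--ball, $M$ is obtained from $E$ by attaching $2$--handles along the $r_i$. Likewise, $M_C$ is obtained from $E\cup C$ by attaching $2$--handles along their copies $r_i^+$ on the top of $C$. By (T1) and van Kampen's theorem, $Q$ is identified with the corresponding quotient of $\pi_1(M_C)$, compatibly with the surjections from $\pi_1(E)$. The difference $[M_C]-[M]\in H_3(Q;\Z)$ is the image of the class in (T3), so it vanishes.

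Represent a given element of $Q$ by a loop $x$ in $E$, and let $\kappa\subset E$ be a knot homotopic to it. Remove from $E$ a neighborhood of $\kappa$ and of an arc joining $\kappa$ to the disk $\partial W\setminus\Sigma$. The result has the simple homotopy type of a presentation $\langle x_1,x_2,\dots\mid t_1,t_2,\dots\rangle$, where we may assume that $x_1$ represents $x$. The exteriors of $\kappa$ in $M$ and in $M_C$ then have the simple homotopy types of
$$\langle x_j\mid t_i,r_i\rangle\qquad\hbox{and}\qquad\langle x_j,z_j\mid t_i,r_i^+,s_i\rangle .$$
By (T1), we have $r_i^+=r_ic_iw_i$ in the free group on the $x_j$ and $z_j$, where $c_i$ is in the normal closure of the relators $s_j$, and $w_i$ is in the $\ell$--th term of the lower $p$--central series.

Each Fox derivative with values in $(\Z/p^n)[Q]$ defines a homomorphism from this free group to $(\Z/p^n)[Q]\rtimes Q$, so it vanishes on $w_i$. Thus the row of $r_i^+$ is the row of $r_i$ plus a combination of the rows of the $s_j$. After row operations, the matrix for $M_C$ is block triangular, with diagonal blocks $\mathsf F$ and $\mathsf J$. By (T2), $\det\rho_K(\mathsf J)\in\pm K^{\ab}$ in $R_K$. We conclude with (\ref{eq:Fox}).
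\end{proof}

\subsection{Finite type invariants determine the triplet}

\begin{proposition}\label{prop:triplet}
For any closed $3$--manifolds $M$ and $M'$, condition {\rm(ii)} implies condition {\rm(iii)}.
\end{proposition}

\begin{proof}
Fix $n$ and let $\mathcal M$ be the $Y_1$--equivalence class of $M$. The integer $\ell$ of Lemma \ref{lem:insertion} serves for all the manifolds in $\mathcal M$. By Lemma \ref{lem:trivial}, the isomorphism type of $\mathcal S_n$ is a $Y_k$--invariant on $\mathcal M$, for $k=2\ell$.

Take for $W$ one side of a Heegaard splitting of $M$. The complement of $C$ in $M_C$ is then a handlebody, so any family of $Y$--graphs in $M_C$ can be isotoped into $C$. In particular, every member of $\mathcal M$ is some $M_C$. The isomorphism type of $\mathcal S_n(M_C)$ is a function of $C\in\mathcal G_k$. By Lemmas \ref{lem:trivial} and \ref{lem:insertion}, it does not change when a $q$--th power is stacked on top of $C$. So it factors through the quotient $\overline{\mathcal G}$ of $\mathcal G_k$ by all $q$--th powers, which is a finite $p$--group by (C1). The augmentation ideal of $\F_p[\overline{\mathcal G}]$ is nilpotent. By (C2), the characteristic function $\mathcal M\to\F_p$ of the isomorphism type of $\mathcal S_n(M)$ is therefore a finite type invariant.

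Hence (ii) implies that $\mathcal S_n(M)\cong\mathcal S_n(M')$ for all $n$. The sets of such isomorphisms form an inverse system of non-empty finite sets. An element of the limit is an isomorphism $\Phi:G\to G'$ satisfying (a), and we use it to identify $G$ with $G'$.

Let $U\leq G$ be open with $b_1(M_U)\geq2$. For $x\in G$, the determinant $\delta_U(x)$ makes sense in $\Z_p[[L_U]]$ and depends only on $G$, $U$ and $x$. Passing to the limit in $n$ and using the compactness of $\pm L_U$, we get
$$\Delta_U\,\delta_U(x)^4=\pm h\,\Delta'_U\,\delta_U(x)^4\ \in\Z_p[[L_U]]$$
for some $h\in L_U$. For $x$ in the normal core of $U$, we have $\delta_U(x)=\prod_{g\in G/U}([g^{-1}xg]-1)$. The finitely many homomorphisms $x\mapsto[g^{-1}xg]\in L_U$ are non-zero, so some $x$ lies in none of their kernels. As $\Z_p[[L_U]]$ is a domain containing $\Z[L_U]$, we can cancel $\delta_U(x)^4$ and obtain (b).
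\end{proof}

\section{A commensuration}\label{sec:comm}

In this section, $M$ and $M'$ are \emph{special} and have isomorphic $p$--triplets, and $M$ is hyperbolic. Using $\Phi$, we regard $\Gamma$ and $\Gamma'$ as dense subgroups of one pro-$p$ group $G$. For any open $U\leq G$, both $H_U$ and $H'_U$ lie in $L_U$, and they have the same rank, at least $2$ by (S3). The covers $M_U$ and $M'_U$ again have isomorphic $p$--triplets, since their fundamental classes are obtained by transfer. Our aim is to embed a finite index subgroup of $\Gamma'$ into $\Gamma$.

\subsection{The Thurston norm}

For $\psi\in H^1(M_U;\Q)$, let $\|\psi\|_T$ be its Thurston norm, and let $\|\psi\|_\Delta$ be the diameter of the image under $\psi$ of the support of $\Delta_U$ (zero if $\Delta_U=0$). McMullen proved that $\|\psi\|_\Delta\leq\|\psi\|_T$, with equality on the closed cone over a fibered face \cite{McM02}. The Thurston norm is multiplied by the degree in a finite cover \cite{Gabai}. Finally, Agol proved that any class $\psi$ pulls back to the closed cone over a fibered face in some term of any tower as in (S5); see \cite[Theorem 5.1 and its proof]{Agol08}. Therefore
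\begin{equation}\label{eq:norm}
\|\psi\|_T=\max_{U_1\leq U\ {\rm open}}\ \frac{\|\psi|_{U_1}\|_\Delta}{[U:U_1]}.
\end{equation}

\begin{lemma}\label{lem:norm}
The manifold $M'$ is hyperbolic. For any open $U\leq G$, the subspaces $H^1(M_U;\Q)$ and $H^1(M'_U;\Q)$ of $\Hom(U,\Q_p)$ coincide, and so do their Thurston norms.
\end{lemma}

\begin{proof}
For each open $U_1\leq U$, project to $L_U\otimes\Q$ the differences of two points of the support of $\Delta_{U_1}$. Let $D$ be the $\Q$--span of all these vectors. By (b), $D$ lies in both $H_U\otimes\Q$ and $H'_U\otimes\Q$. A class $\psi\in H^1(M_U;\Q)$ vanishing on $D$ has norm zero by (\ref{eq:norm}), so $\psi=0$ because $M_U$ is hyperbolic. Hence $D=H_U\otimes\Q=H'_U\otimes\Q$, and the two cohomology groups coincide.

By (\ref{eq:norm}) and McMullen's inequality for the covers of $M'$, the Thurston norm of $M'_U$ is at least that of $M_U$. So no $M'_U$ contains a non-separating sphere or torus. If $M'$ contained a separating essential sphere, both sides would have non-trivial image in some finite $p$--quotient, and Lemma \ref{lem:nonsep} would give a contradiction. The same holds for a separating incompressible torus, whose two sides have non-Abelian fundamental groups. Since $b_1(M')\geq2$, the manifold $M'$ is hyperbolic by geometrization. The norms are now equal by symmetry.
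\end{proof}

We say that the pair $(M,M')$ is \emph{prepared} if the following two conditions also hold.
\begin{itemize}
\item Some homomorphism $\phi:G\to\Z_p$ restricts to integral fibered classes, not necessarily primitive, of both $M$ and $M'$.
\item We have $\Gamma=\pi_1(X)$, where $X$ is as in Section \ref{sec:review} and has no separating hyperplane.
\end{itemize}

\begin{lemma}\label{lem:prepared}
The pair $(M_U,M'_U)$ is prepared for any small enough open normal subgroup $U$.
\end{lemma}

\begin{proof}
By Agol's theorem, some $M_{U_1}$ has a fibered class $\psi$. By the same theorem, $\psi$ is a limit of fibered classes of $M'_{U_2}$ for some open $U_2\leq U_1$. Being fibered is an open condition, so some rational class is fibered for both $M_{U_2}$ and $M'_{U_2}$. A multiple of it gives the first condition for all $U\leq U_2$. The second is Lemma \ref{lem:hyperplanes}.
\end{proof}

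\emph{For the rest of this section, we assume that $(M,M')$ is prepared.}

\subsection{Closed orbits}

Represent $\phi$ by a fibration $M\to\R/\Z$, with a possibly disconnected fiber and with pseudo-Anosov monodromy $f$. A fixed point $y$ of $f^n$, $n\geq1$, defines a closed orbit of the suspension flow. This gives an element $\gamma_y\in\Gamma$, defined up to conjugacy, with $\phi(\gamma_y)=n$. We call such elements \emph{periodic}. The group $\Gamma$ acts on the plane of orbits of the lifted flow, and the periodic elements are those which have $\phi>0$ and a fixed point in that plane. We use three standard facts, for $M$ and for $M'$.
\begin{itemize}
\item[(P1)] An element with $\phi\neq0$ has at most one fixed point in the plane. If it preserves each of the $k\geq2$ stable prongs there, the fixed point index is $1-k<0$.
\item[(P2)] Every coset of a finite index subgroup of $\Gamma$ contains a periodic element. This follows from the closing lemma and the transitivity of the flow in finite covers; see \cite{McM13} for a stronger statement.
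\item[(P3)] Let $f_U$ be the lift of $f$ to the preimage of the fiber in $M_U$. By Milnor's formula \cite{Milnor}, the polynomial $\phi(\Delta_U)\in\Z[t^{\pm1}]$ equals $\exp\sum_{n\geq1}\Lef(f_U^n)t^n/n$ up to a signed power of $t$. The Lefschetz numbers are
$$\Lef(f_U^n)=\sum_{y\in\Fix(f^n)}\ind(f^n,y)\cdot\big|(G/U)^{\gamma_y}\big|.$$
\end{itemize}

\begin{lemma}\label{lem:orbits}
There is an integer $m\geq1$ such that, for any periodic $s\in\Gamma'$, the power $s^m$ is conjugate in $G$ to an element of $\Gamma$. Moreover, $mH'_U\subset H_U$ for all open $U\leq G$.
\end{lemma}

\begin{proof}
The series in (P3) has constant term $1$. So (b) implies that $\Lef(f_U^n)=\Lef({f'_U}^n)$ for all $U$ and $n$. Let $g\in G$ satisfy $\phi(g)=n\geq1$, and take $U=N\overline{\langle g\rangle}$ with $N$ open and normal. The map $\phi$ is injective on $\overline{\langle g\rangle}$. So an element with $\phi=n$ which is not conjugate to $g$ is not conjugate into $\overline{\langle g\rangle}$, and it has no fixed point in $G/U$ when $N$ is small. The conjugates of $g$ all have the same positive number of fixed points. Writing $\sim$ for conjugacy in $G$, we obtain
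\begin{equation}\label{eq:indices}
\sum_{y\in\Fix(f^n),\ \gamma_y\sim g}\ind(f^n,y)=\sum_{y\in\Fix({f'}^n),\ \gamma_y\sim g}\ind({f'}^n,y).
\end{equation}

We must exclude cancellation on the right. By (S1), regard $\Gamma'$ as a subgroup of a right-angled Artin group $A'$, with a retraction $r':A'_1\to\Gamma'$. Let $m_1=[A':A'_1]!$, let $m_2$ be an even common multiple of the numbers of prongs of $f'$, and set $m=m_1m_2$. Take $g=s^m$. If $\gamma_y\in\Gamma'$ is conjugate to $g$ in $G$, then $\gamma_y=u^m$ for some $u\in A'$, by (S2). Hence $\gamma_y=w^{m_2}$, with $w=r'(u^{m_1})\in\Gamma'$. The element $w$ fixes the unique fixed point of $\gamma_y$ and rotates its prongs, so $\gamma_y$ preserves each prong. By (P1), all the terms on the right of (\ref{eq:indices}) are negative, and there is at least one. So the sum on the left is not empty, which proves the first statement.

Let $s\in\Gamma'_U$ be periodic. Since $G=U\Gamma$, the element $s^m$ is conjugate \emph{in $U$} to an element of $\Gamma_U$. So $m[s]\in H_U$. By (P2), these classes $[s]$ generate $H'_U$.
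\end{proof}

\subsection{Cocycles with finite supports}

Fix finite generating sets of $\Gamma$ and $\Gamma'$. For a cocycle $\beta:\Gamma\to\Z[Y]$, let $|\beta|$ be the largest $\ell^1$--norm of its values on the generators. A finite $\Gamma$--set $Y$ defines a possibly disconnected cover $M_Y$, with $H^1(M_Y;\Z)=H^1(\Gamma;\Z[Y])$. The next lemma, essentially contained in \cite{BSV,BrD}, holds for any closed hyperbolic $3$--manifold.

\begin{lemma}\label{lem:l1}
There is a constant $c$ such that, for any finite $\Gamma$--set $Y$ and any $\psi\in H^1(M_Y;\Z)$,
$$c^{-1}\|\psi\|_T\ \leq\ \min_{[\beta]=\psi}|\beta|\ \leq\ c\,\|\psi\|_T.$$
\end{lemma}

\begin{proof}
Lift to $M_Y$ a fixed smooth triangulation of $M$. One passes between group cocycles, simplicial $1$--cocycles and Poincar\'e dual simplicial $2$--cycles by matrices over $\Z[\Gamma]$ which do not depend on $Y$. So $\min|\beta|$ is uniformly comparable with the least $\ell^1$--norm of an integral simplicial $2$--cycle dual to $\psi$. The latter is uniformly comparable with the least area of a singular surface dual to $\psi$. One inequality is clear, and the other is the deformation theorem \cite[Theorem 10.3.3]{Epstein}, whose constant depends only on the local geometry. Finally, this least area lies between $\pi\|\psi\|_T$ and $2\pi\|\psi\|_T$ \cite[Theorem 3.2]{BrD}.
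\end{proof}

\begin{lemma}\label{lem:cocycle}
Let $Y$ be the limit of an inverse sequence of finite $G$--sets $Y_j$. Let $\beta:G\to\Z_p[[Y]]$ be a continuous cocycle with $\beta(\Gamma)\subset\Z[Y]$. Then there is a measure $\nu\in\Z_p[[Y]]$ such that
$$m\beta(\gamma)+(\gamma-1)\nu\in\Z[Y]\qquad\hbox{for all }\gamma\in\Gamma'.$$
\end{lemma}

\begin{proof}
Let $\beta_j$ be the projection of $\beta$ to $\Z_p[Y_j]$. By Shapiro's lemma, the first cohomology groups of $G$, $\Gamma$ and $\Gamma'$ with coefficients in $\Z_p[Y_j]$ are all equal to $\prod_U\Hom(L_U,\Z_p)$, with one stabilizer $U$ for each orbit. The class of $\beta_j$ is integral on the lattices $H_U$. By Lemma \ref{lem:orbits}, the class of $m\beta_j$ is integral on the $H'_U$, so it lies in $H^1(M'_{Y_j};\Z)$.

The numbers $|\beta_j|$, computed on $\Gamma$, are bounded independently of $j$. Apply Lemma \ref{lem:l1} to $M$, then Lemma \ref{lem:norm}, then Lemma \ref{lem:l1} to $M'$. We find a constant $c'$ and, for each $j$, an element $\nu_j\in\Z_p[Y_j]$ such that $m\beta_j(\gamma)+(\gamma-1)\nu_j$ is integral and has $\ell^1$--norm at most $c'$, for each generator $\gamma$ of $\Gamma'$. The sets of such $\nu_j$ are compact and form an inverse system. Let $\nu$ be in their limit. A measure whose projections are integral and of bounded $\ell^1$--norm lies in $\Z[Y]$. So the conclusion holds for the generators, and hence for all of $\Gamma'$.
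\end{proof}

\subsection{A homomorphism from $\Gamma'$ to $A$}

Let $\theta:\Gamma\to A$ be the embedding defined by $X$, and let $\widehat\theta:G\to\widehat A$ be its extension. Through $\widehat\theta$, the group $G$ acts on the trees $T_I$, and we view the $\epsilon_v$ as homomorphisms on $G$. They are non-zero, because no hyperplane separates. We also use the ordinary tree $\mathcal T_v$ dual to the preimage of $v$ in $\widetilde X$. By convexity, it is a subtree of the Bass--Serre tree of $A$ with vertex set $A/A_{V\setminus\{v\}}$.

\begin{lemma}\label{lem:hyperbolic}
For any $v\in V$, some $c\in\Gamma\cap\ker\epsilon_v$ acts hyperbolically on $\mathcal T_v$. All the orbits of such an element on the vertices of $T_v$ are infinite.
\end{lemma}

\begin{proof}
An element $c\neq1$ of $\Gamma$ fixes only finitely many edges of $\mathcal T_v$. Indeed, each $c$--invariant hyperplane of $\widetilde X$ contains an axis of $c$, and all these axes meet a fixed ball because $\widetilde X$ is Gromov hyperbolic. Take $c\neq1$ in $\Gamma\cap\ker\epsilon_v$, and $a\in\Gamma$ with $\epsilon_v(a)\neq0$. If $c$ is elliptic, its fixed subtree is finite, hence disjoint from its translate by $a^n$ for large $n$. Then $c\,a^nca^{-n}$ is hyperbolic, and we use it in place of $c$.

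Suppose that $c^j$, $j\geq1$, fixes a vertex of $T_v$. Then $\theta(c^j)$ is conjugate in $\widehat A$ into $\widehat A_{V\setminus\{v\}}$. So it is conjugate to its own image under the retraction onto that subgroup. By (S2), this holds in $A$ as well, so that $c^j$ is elliptic. This is a contradiction.
\end{proof}

The following proposition is the main step of the proof.

\begin{proposition}\label{prop:discrete}
There is an element $g\in\widehat A$ such that $g^{-1}\widehat\theta(\Gamma')g\subset A$.
\end{proposition}

\begin{proof}
\emph{Step 1. For each $I$, the group $\Gamma'$ preserves exactly one component $\mathcal C_I$ of $T_I$.}

For $v\in I$, both $E_v$ and the vertex set of $T_I$ map equivariantly to the vertex set of $T_v$. By Lemma \ref{lem:hyperbolic}, they satisfy the hypotheses of Lemma \ref{lem:measure} from the Appendix, with $\epsilon=\epsilon_v$. So a measure $\mu$ on the vertices or on the edges of $T_I$ is finite as soon as $(\gamma-1)\mu$ is finite for all $\gamma$ in a finite index subgroup of $\Gamma'$.

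Apply Lemma \ref{lem:cocycle} to $\beta=\beta_I\circ\widehat\theta$, and set $\mu=m\,o+\partial\nu$. For $\gamma\in\Gamma'$ we have
$$(\gamma-1)\mu=\partial\big(m\beta(\gamma)+(\gamma-1)\nu\big)\in\partial\,\Z[E_I].$$
Hence $\mu$ is finite, and its image in the free $\Z_p$--module on the set of components is $\Gamma'$--invariant. This image is not zero, as its total mass is $m$. So some component has a finite orbit under $\Gamma'$.

Suppose that the components of two vertices $y$ and $z$ have finite orbits. Then $(\gamma-1)\partial^{-1}(y-z)$ is finite for all $\gamma$ in a finite index subgroup. So $\partial^{-1}(y-z)$ is finite, and the two components are equal. This proves the claim. By uniqueness, the map $T_I\to T_v$ sends $\mathcal C_I$ into $\mathcal C_v$.

\smallskip
\emph{Step 2. Each $\mathcal C_I$ is a translate of the component $\mathcal C_I^0$ of $o$.}

The elements of $G$ on which no $\epsilon_v$ vanishes form a non-empty open set. By (P2), it contains a periodic $s\in\Gamma'$. By Lemma \ref{lem:orbits}, after replacing $\Gamma'$ by a conjugate in $G$, we may assume that $\sigma=\widehat\theta(s^m)$ lies in $A$.

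Let $z$ be a vertex of $\mathcal C_I$. The chains $\partial^{-1}(\sigma z-z)$ and $\partial^{-1}(\sigma o-o)$ are finite, and are carried by $\mathcal C_I$ and $\mathcal C_I^0$ respectively. They differ by $(\sigma-1)\partial^{-1}(z-o)$, so they have the same image in $\Z_p[[\overline{\langle\sigma\rangle}\backslash E_I]]$. This image is not zero because $\epsilon_v(\sigma)\neq0$ for $v\in I$. Hence some orbit of $\overline{\langle\sigma\rangle}$ contains an edge of each chain. Thus
$$\mathcal C_I=\sigma^{\lambda_I}\mathcal C_I^0\qquad\hbox{for some }\lambda_I\in\Z_p .$$

\emph{Step 3. One translation serves for all the trees $T_v$.}

Let $I=\{v,w\}$, where $v$ and $w$ do not commute. We claim that if $\sigma^\lambda$ preserves $\mathcal C_v^0$, then it preserves $\mathcal C_w^0$. The element $\sigma\in A$ acts hyperbolically on the tree $\mathcal C_v^0$, and the edges of its axis belong to $Ae_v$. Since $\sigma^\lambda$ commutes with $\sigma$, it preserves this axis. So it sends some edge in $Ae_v$ to an edge in $Ae_v$. Both are edges of $\mathcal C_I^0$. Hence $\sigma^\lambda$ preserves $\mathcal C_I^0$, and therefore $\mathcal C_w^0$.

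Now $\mathcal C_v=\sigma^{\lambda_I}\mathcal C_v^0$ and $\mathcal C_w=\sigma^{\lambda_I}\mathcal C_w^0$. By the claim, any $\lambda$ with $\mathcal C_v=\sigma^\lambda\mathcal C_v^0$ also satisfies $\mathcal C_w=\sigma^\lambda\mathcal C_w^0$. Let $V_1,V_2,\dots$ be the connected components of the graph on $V$ whose edges join non-commuting generators. We get one exponent $\lambda_j$ which serves for all $v\in V_j$. We have $\widehat A=\prod_j\widehat A_{V_j}$ and, for $v\in V_j$, the other factors act trivially on $T_v$. Writing $\sigma=\prod_j\sigma_j$ and $g=\prod_j\sigma_j^{\lambda_j}$, we obtain $\mathcal C_v=g\,\mathcal C_v^0$ for all $v\in V$.

So any $a\in g^{-1}\widehat\theta(\Gamma')g$ preserves all the $\mathcal C_v^0$, which means that all the $\beta_v(a)$ are finite. By Lemma \ref{lem:walls} from the Appendix, $a\in A$.
\end{proof}

\subsection{A virtual embedding of $\Gamma'$ into $\Gamma$}

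\begin{proposition}\label{prop:comm}
There are a finite index subgroup $\Gamma'_0\leq\Gamma'$ and an injective homomorphism $h:\Gamma'_0\to\Gamma$ such that $[h(x)]=[x]\in L_G$ for all $x\in\Gamma'_0$.
\end{proposition}

\begin{proof}
Let $\theta':\Gamma'\to A$ be given by $x\mapsto g^{-1}\widehat\theta(x)g$, with $g$ as in Proposition \ref{prop:discrete}. Let $r:A_1\to\Gamma$ be as in (S1), and let $a_1,\dots,a_d$ represent $A/A_1$. On a finite index subgroup $\Gamma'_0$, we can define homomorphisms
$$h_i:\Gamma'_0\longrightarrow\Gamma,\qquad h_i(x)=r\big(a_i^{-1}\theta'(x)a_i\big)\qquad(1\leq i\leq d).$$
Let $s\in\Gamma'_0$ be periodic, and let $t\in\Gamma$ be conjugate to $s^m$ in $G$. By (S2), we have $\theta'(s^m)=a_ia\,\theta(t)\,a^{-1}a_i^{-1}$ for some $i$ and some $a\in A_1$. Then $h_i(s)^m=r(a)\,t\,r(a)^{-1}$ is conjugate to $s^m$ in $G$.

By (S4), there is a continuous representation $\varrho:G\to\GL_n(\Z_p)$ which is faithful on $\Gamma'$ and congruent to the identity modulo $p^2$. We have shown that any periodic $x\in\Gamma'_0$ satisfies, for some $i$,
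\begin{equation}\label{eq:closed}
[h_i(x)]=[x]\in L_G\qquad\hbox{and}\qquad\tr\,\varrho(h_i(x))^m=\tr\,\varrho(x)^m.
\end{equation}

Let $h_0$ be the inclusion of $\Gamma'_0$ in $G$. The map $x\mapsto(\varrho(h_i(x)),[h_i(x)])_{0\leq i\leq d}$ is a homomorphism from $\Gamma'_0$ to the $\Z_p$--points of a product of general linear groups and additive groups. Shrinking $\Gamma'_0$, we may assume that the Zariski closure of its image is connected, hence irreducible. By (P2), the periodic elements are $p$--adically dense in the image, hence Zariski dense. Each of the $d$ conditions (\ref{eq:closed}) is Zariski closed. So one index $i$ works for all $x\in\Gamma'_0$, and we set $h=h_i$.

If $x\in\ker h$, then $\tr\,\varrho(x)^{jm}=n$ for all $j\geq1$. So the eigenvalues of $\varrho(x)$ are roots of unity. Being congruent to $1$ modulo $p^2$, they equal $1$. By Kolchin's theorem, $\ker h$ is nilpotent. It is also normal in the fundamental group of a closed hyperbolic manifold, so it is trivial.
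\end{proof}

\section{Characterization of special hyperbolic manifolds}\label{sec:char}

For a cocompact lattice $\Pi$ in ${\rm Isom}(\HH^3)$ with $b_1(\Pi)>0$, let $\mathcal H(\Pi)\cong H^1(\Pi;\R)$ be the space of $\Pi$--invariant harmonic $1$--forms on $\HH^3$. Let $\Lambda(\Pi)$ be the group of isometries which fix all these forms. It is closed and contains $\Pi$, so its Lie algebra is an ideal of $\mathfrak{so}(3,1)$ by the Borel density theorem. No non-zero $1$--form is invariant under ${\rm Isom}^+(\HH^3)$. Hence $\Lambda(\Pi)$ is a lattice. It is the largest lattice that contains $\Pi$ and has the same first Betti number, and it decreases when $\Pi$ does.

\subsection{The common orbifold: proof of Theorem \ref{th:main}}

In view of Section \ref{sec:review} and Proposition \ref{prop:triplet}, it remains to prove (iii)$\Rightarrow$(iv) and the finiteness statement.

Assume first that $(M,M')$ is a prepared pair. By Mostow rigidity, the homomorphism $h$ of Proposition \ref{prop:comm} is induced by an isometry. So we can realize $\Gamma$ and $\Gamma'$ as lattices in ${\rm Isom}(\HH^3)$ in such a way that $h$ is an inclusion. A class in $H^1(M;\Q)=H^1(M';\Q)$ has a harmonic representative on $M$ and another on $M'$. They are cohomologous on the common cover $\HH^3/\Gamma'_0$, hence equal. Thus $\mathcal H(\Gamma)=\mathcal H(\Gamma')$, compatibly with the identification of Lemma \ref{lem:norm}. In particular, $\Lambda(\Gamma)=\Lambda(\Gamma')$; call this group $\Lambda$.

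\begin{lemma}\label{lem:degree}
The orbifold $\HH^3/\Lambda$ is orientable, and the oriented manifolds $M$ and $M'$ cover it with the same signed degree.
\end{lemma}

\begin{proof}
Fix a large $k$. For a finitely generated group $\Pi$, let $\mathfrak n(\Pi)$ be the Malcev Lie algebra of $\Pi/\gamma_k\Pi$ over $\Q_p$. It is also the Lie algebra of the pro-$p$ completion of this nilpotent group, and its homology is naturally that of either group with coefficients in $\Q_p$ \cite{Lazard}.

The class $[M]$ is not zero in $H_3(\mathfrak n(\Gamma))$. Indeed, let $F$ be a connected fiber of $M$. Let $B$ be the projection of $H_1(F;\Z)$ to the generalized eigenspace of the monodromy for the eigenvalue $1$. This is a symplectic subspace of $H_1(F;\Q)$, and it is not zero since $b_1(M)\geq2$. The group $B\rtimes\Z$ is a nilpotent quotient of $\Gamma$. The Wang homomorphism $H_3(B\rtimes\Z;\Q)\to H_2(B;\Q)$ sends $[M]$ to the image of $[F]$, which is the non-zero bivector dual to the intersection form.

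By transfer, the inclusions of $\Gamma$ and $\Gamma'$ in $\Lambda$ are surjective on rational homology, and they are bijective in degree one. By Stallings' theorem \cite{Stallings}, they induce isomorphisms $\mathfrak n(\Gamma)\cong\mathfrak n(\Lambda)\cong\mathfrak n(\Gamma')$. Therefore $H_3(\Lambda;\Q)\neq0$, and the orbifold is orientable. If $d$ and $d'$ are the signed degrees, the composite isomorphism sends $[M]$ to $(d/d')[M']$. On the other hand, $\Phi$ induces an isomorphism $\mathfrak n(\Gamma)\cong\mathfrak n(\Gamma')$ which sends $[M]$ to $[M']$, by (a). The two isomorphisms agree on the Abelianizations by Proposition \ref{prop:comm}. So they differ by a unipotent automorphism, which has the eigenvalue $d/d'$ on $H_3$. Hence $d=d'$.
\end{proof}

We return to $p$--special manifolds satisfying (iii), and identify $G$ with $G'$. Fix an open normal subgroup $U_0$, depending only on $M$, such that $M_{U_0}$ is special. By Lemmas \ref{lem:norm} and \ref{lem:prepared}, there is an open normal $U\leq U_0$ such that $(M_U,M'_U)$ is a prepared pair of special hyperbolic manifolds. In particular, $M'$ is hyperbolic. By the above, we can identify the oriented universal covers of $M$ and $M'$ with $\HH^3$ so that $\mathcal H(\Gamma_U)=\mathcal H(\Gamma'_U)$. Moreover, $\Lambda(\Gamma_U)$ preserves the orientation, and $M_U$ and $M'_U$ have the same volume.

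The groups $\Gamma$ and $\Gamma'$ preserve $\mathcal H(\Gamma_U)$, so they normalize $\Lambda(\Gamma_U)$. An element of $\Gamma$ and an element of $\Gamma'$ with the same image in $G/U$ act in the same way on $\Hom(U,\Q_p)$, hence on $\mathcal H(\Gamma_U)$. Therefore
$$\Gamma\cdot\Lambda(\Gamma_U)=\Gamma'\cdot\Lambda(\Gamma_U).$$
Let $O$ be the quotient of $\HH^3$ by this lattice. It is oriented, and it is covered by $M$ and $M'$, which have the same volume. Its harmonic $1$--forms are the $\Gamma$--invariant elements of $\mathcal H(\Gamma_U)$, so $b_1(O)=b_1(M)$. This proves (iv).

Finally, $\Gamma'$ is a subgroup of the fixed lattice $\Gamma\cdot\Lambda(\Gamma_{U_0})$, of the same index as $\Gamma$. There are finitely many such subgroups.\qed

\subsection{Primitive manifolds: proof of Theorem \ref{th:primitive}}

If $M$ is primitive, both coverings in (iv) have degree one. As a diffeomorphism implies (i), the first statement follows.

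For the second, Agol's theorem \cite{Agol13} allows us to start from a special lattice $\Gamma_1$. Let $\Lambda_1=\Lambda(\Gamma_1)$. By Lemmas \ref{lem:nonsep} and \ref{lem:hyperplanes}, there is a finite index subgroup $\Gamma\leq\Gamma_1$, normal in $\Lambda_1$, whose cube complex has no separating hyperplane. We use the notation $\theta$, $A$, $\mathcal T_v$ for this complex. Let $\mathcal N$ be the set of finite index subgroups of $\Gamma$ which are normal in $\Lambda_1$. For $\Pi\in\mathcal N$, the group $\Lambda(\Pi)$ is normal in $\Lambda_1$. It suffices to find $\Pi\in\mathcal N$ with $\Lambda(\Pi)\subset\Gamma$, for then $\HH^3/\Lambda(\Pi)$ is a special and primitive cover.

We first claim that, for any $\Pi_0\in\mathcal N$, some $\Pi\in\mathcal N$ satisfies $\Lambda(\Pi)\cap\Gamma\subset\Pi_0$. By (S1), there is a fully invariant finite index subgroup $N\leq A$ with $\theta^{-1}(N)\subset\Pi_0$. The group $\Gamma$ is transitive on the vertices of $\mathcal T_v$, and this tree is not a line, by the first part of Lemma \ref{lem:hyperbolic} (which does not involve $M'$). So its vertices have valence at least three. The edge stabilizers are separable. Hence we can choose $\Pi\subset\theta^{-1}(N)$ such that all the vertices of all the finite graphs $\Pi\backslash\mathcal T_v$ have valence at least three. An automorphism of such a graph which is trivial in homology is the identity. So any $\gamma\in\Lambda(\Pi)\cap\Gamma$ acts trivially on these graphs, and $\theta(\gamma)\in NA_{V\setminus\{v\}}$ for all $v$. The class of $\theta(\gamma)$ in $A/N$ is then fixed by each retraction that kills one generator. The composite of these retractions is trivial, so $\theta(\gamma)\in N$. This proves the claim.

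Suppose now that no $\Lambda(\Pi)$ lies in $\Gamma$. As $\Lambda_1/\Gamma$ is finite, some coset $\lambda\Gamma\neq\Gamma$ meets all the $\Lambda(\Pi)$. We have $[\Lambda(\Pi),\Gamma]\subset\Lambda(\Pi)\cap\Gamma$. By the claim, conjugation by $\lambda$ induces an inner automorphism of $\Gamma/\Pi_0$ for every $\Pi_0\in\mathcal N$. Special groups are conjugacy separable \cite{Minasyan}, so $\lambda$ preserves every conjugacy class of $\Gamma$. For a torsion-free hyperbolic group, such an automorphism is inner \cite{MO}. Since $\Gamma$ has trivial centralizer in ${\rm Isom}(\HH^3)$, we get $\lambda\in\Gamma$, a contradiction.\qed

\section{Appendix}

We prove here the two lemmas used for Proposition \ref{prop:discrete}. They do not involve $3$--manifolds.

\subsection{Almost invariant measures}

\begin{lemma}\label{lem:measure}
Let $G$ be a pro-$p$ group and $\epsilon:G\to\Z_p$ a non-zero continuous homomorphism. Let $Y$ be a profinite $G$--set with a continuous map $\epsilon:Y\to\Z_p$ such that $\epsilon(gy)=\epsilon(g)+\epsilon(y)$. Assume that all the orbits of $\ker\epsilon$ in $Y$ are infinite. Let $\Pi\leq G$ be a subgroup with open closure. If $\mu\in\Z_p[[Y]]$ and $(\gamma-1)\mu$ is finite for all $\gamma\in\Pi$, then $\mu$ is finite.
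\end{lemma}

\begin{proof}
The hypotheses pass to open subgroups, so we may assume that $\Pi$ is dense. Choose $s\in\Pi$ with $\epsilon(s)\neq0$. Let $S$ be the support of $(s-1)\mu$, and let $Z=\overline{\langle s\rangle}\,S$.

We show that $\mu$ is supported in $Z$. The complement of $Z$ is a union of $s$--invariant clopen sets, and $\mu$ is $s$--invariant on each of them. Let $\Omega$ be a clopen subset of one of these. It is preserved by some $s'=s^{p^a}$; let $e$ be the valuation of $\epsilon(s')$. Partition $\Omega$ according to the value of $\epsilon$ modulo $p^{e+j}$. The element $s'$ permutes these values in cycles of length $p^j$, so $\mu(\Omega)\in p^j\Z_p$. As $j$ is arbitrary, $\mu(\Omega)=0$.

Let $D$ be the set of accumulation points of the support of $\mu$. For $\gamma\in\Pi$, the supports of $\mu$ and $\gamma\mu$ agree outside a finite set, so $\gamma D=D$. Since $D$ is closed, it is $G$--invariant. If $D$ contained a point $y$, then $Z$ would contain the infinite set $(\ker\epsilon)\,y$, on which $\epsilon$ is constant. But each level set of $\epsilon$ meets $Z$ in at most $|S|$ points. So $D$ is empty and, $Y$ being compact, the support of $\mu$ is finite.
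\end{proof}

\subsection{Elements crossing finitely many edges}

We keep the notation of Section \ref{subsec:trees}, for an arbitrary finitely generated right-angled Artin group $A$.

\begin{lemma}\label{lem:walls}
If $g\in\widehat A$ and $\beta_v(g)$ is finite for all $v\in V$, then $g\in A$.
\end{lemma}

\begin{proof}
For each $I$, the chain $\beta_I(g)$ is the geodesic from $o$ to $go$ in a component of $T_I$. So, setting $\beta=\sum_v\beta_v$, we can write
$$\beta(g)=\sum_{i=1}^n\varepsilon_iw_i,\qquad\varepsilon_i=\pm1,\quad w_i\in E_{v_i},$$
with distinct edges $w_i$. We argue by induction on $n$. If $n=0$, then $g\in\bigcap_v\widehat A_{V\setminus\{v\}}=\{1\}$. Let $n>0$. If $i\neq j$ and $v_j\notin\lk(v_i)$, then $w_i$ and $w_j$ both lie on the geodesic in $T_{\{v_i,v_j\}}$. We write $i\prec j$ if $w_i$ comes first. Collapsing edges does not change the order of the remaining ones along a geodesic.

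We claim that some index has no predecessor. Let $R$ be the $\F_p$--algebra generated by $\xi_1,\dots,\xi_n$, where $\xi_i$ commutes with $\xi_j$ if $v_j\in\lk(v_i)$, and where any monomial with a repeated variable is zero. The elements with constant term $1$ form a finite $p$--group $R_1$. Choose an open normal subgroup $N\leq\widehat A$ such that the orbits $Nw_i$ are distinct. For $a\in\widehat A$ and $v\in V$, set
$$\eta(a,v)=\begin{cases}1+\varepsilon_i\xi_i&\hbox{if }ae_v\in Nw_i,\\ 1&\hbox{if there is no such }i.\end{cases}$$
If $v'\in\lk(v)$, then $ve_{v'}=e_{v'}$ and $v'e_v=e_v$, so that $\eta(a,v)\eta(av,v')=\eta(a,v')\eta(av',v)$. Thus $\eta$ defines a homomorphism from $A$ to the finite $p$--group $R_1\wr(\widehat A/N)$. Extending it to $\widehat A$, we get a continuous map $\eta:\widehat A\times\widehat A\to R_1$ with
$$\eta(a,bb')=\eta(a,b)\,\eta(ab,b').$$

Follow the geodesic in $T_I$, whose successive edges we call $w_{i_1},\dots,w_{i_l}$. This gives an expression
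$$g=u_0\,v_{i_1}^{\varepsilon_{i_1}}\,u_1\cdots v_{i_l}^{\varepsilon_{i_l}}\,u_l\qquad\hbox{with }u_0,\dots,u_l\in\widehat A_{V\setminus I}.$$
Accordingly, $\eta(1,g)=\eta_0(1+\xi_{i_1})\eta_1\cdots(1+\xi_{i_l})\eta_l$, where the factors $\eta_0,\dots,\eta_l$ involve no variable $\xi_i$ with $v_i\in I$. So, if $i\prec j$, then $\xi_i$ stands before $\xi_j$ in every monomial of $\eta(1,g)$ that contains both.

In the commutative quotient of $R$, the element $\eta(1,b)$ equals $\prod_i(1+\varepsilon_ic_i\xi_i)$, where $c_i$ is the mass of $Nw_i$ for the measure $\beta(b)$. This is clear for $b\in A$, and follows for all $b$ by continuity. For $b=g$ we get $\prod_i(1+\xi_i)$. So some monomial of $\eta(1,g)$ contains all the variables. The index $i$ of its first letter has no predecessor, as claimed.

Let $v=v_i$ and $\varepsilon=\varepsilon_i$. Write $w_i=ue_v$ if $\varepsilon=1$, and $w_i=uv^{-1}e_v$ if $\varepsilon=-1$. For every $v'\notin\lk(v)$, including $v'=v$, the edge $w_i$ is the first one of the geodesic in $T_{\{v,v'\}}$. So $uo=o$ in that tree, that is, $u\in\widehat A_{V\setminus\{v,v'\}}$. Intersecting over $v'$ gives $u\in\widehat A_{\lk(v)}$, whence $\varepsilon w_i=\beta(v^\varepsilon)$. Therefore
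$$\beta(v^{-\varepsilon}g)=v^{-\varepsilon}\big(\beta(g)-\beta(v^\varepsilon)\big)$$
involves only $n-1$ edges. By induction, $v^{-\varepsilon}g\in A$.
\end{proof}

\end{document}
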